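\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CZF}{\mathrm{CZF}}
\newcommand{\GID}{\mathrm{GID}}
\newcommand{\TFP}{\mathrm{TFP}}
\newcommand{\REA}{\mathrm{REA}}
\newcommand{\BI}{\mathrm{BI}}
\newcommand{\TI}{\mathrm{TI}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\CA}[1]{\Pi^1_{#1}\text{-}\mathrm{CA}}
\newcommand{\Pow}{\mathsf{Pow}}
\newcommand{\St}{\mathcal S}
\newcommand{\nt}{{\sim}}
\newcommand{\rz}{\mathrel{\mathbf r}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[On the strength of monotone induction]{On the strength of monotone induction\\ in constructive set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
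Constructive set theory with Rathjen's principle of generalized inductive definitions is shown to have exactly the strength of $\Pi^1_2$-comprehension with bar induction. If least fixed points are only required to be least among sets, the exact strength is that of $\Pi^1_2$-comprehension with transfinite induction below the Bachmann--Howard ordinal.
\end{abstract}

\maketitle

\section*{Introduction}

The principle studied in this paper says that a monotone operator on the subsets of a set has a least and a greatest fixed point. Classical set theory proves it in a few lines. In Aczel's constructive set theory CZF, which has neither Powerset nor full Separation, the two fixed points can still be described as classes, but the assertion that they are sets is a new axiom. The problem is to determine its strength.

Questions of this kind were first raised by Feferman \cite{Fe}, for explicit mathematics. Rathjen \cite{R98,R99} showed that, with classical logic, a uniform least fixed point operator leads to the level of $\Pi^1_2$-comprehension. Using M\"ollerfeld's analysis of the $\mu$-calculus \cite{Mo}, Tupailo \cite{Tu} proved that with intuitionistic logic and restricted induction one still obtains the strength of $\CA2_0$. The set-theoretic principle, called GID, was isolated by Rathjen in \cite{R05}. He obtained lower bounds for $\CZF+\GID$ from the $\mu$-calculus, and an upper bound from explicit mathematics. These place the theory between $\CA2_0$ and $\CA2+\BI$, where BI is the scheme of bar induction. As far as I know, its exact strength has remained open.

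Two things may be meant by saying that the least fixed point is a set. One is that the least closed \emph{class} is a set; I keep the name GID for this. The other, which is what Tarski's argument from Powerset provides, is that there is a least closed \emph{set}; I call this TFP. The answer depends on the reading, and in this paper I give it for both:
\begin{align*}
\CZF+\GID\ &\equiv\ \CZF+\REA+\GID\ \equiv\ \CA2+\BI,\\
\CZF+\TFP\ &\equiv\ \CA2+\TI(<\eta_0).
\end{align*}
Here REA is the Regular Extension Axiom, $\eta_0$ is the Bachmann--Howard ordinal, and $\equiv$ means that the theories have the same $\Pi^0_2$ theorems. Thus GID attains the known upper bound, already without REA, while TFP is strictly weaker.

The lower bounds do not go through the $\mu$-calculus. In Section \ref{stable}, least fixed points of monotone operators are used to iterate an arbitrary operation on subsets of $\omega$ until it yields nothing new. In Section \ref{lower}, a forcing interpretation turns this into $\Pi^1_2$-comprehension, and one further inductive definition gives bar induction. Both upper bounds are obtained in Section \ref{upper} from a single realizability construction.

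\section{Constructive set theory and second order arithmetic}\label{prelim}

The system CZF is based on intuitionistic logic. Its axioms are Extensionality, Pair, Union, Infinity, and the schemes of Restricted Separation, Strong Collection, Subset Collection and Set Induction; see \cite{AR}. We write $\CZF^-$ for CZF without Subset Collection. A transitive inhabited set $c$ is \emph{regular} if, whenever $u\in c$ and $R$ is a set with $(\forall x\in u)(\exists y\in c)\la x,y\ra\in R$, there is $v\in c$ such that
\[(\forall x\in u)(\exists y\in v)\la x,y\ra\in R\ \wedge\ (\forall y\in v)(\exists x\in u)\la x,y\ra\in R.\]
REA states that each set is included in a regular set.

An \emph{inductive definition} is a class $\Phi$ of pairs. For a class $Y$, put
\[\Gamma_\Phi(Y)=\{x\mid (\exists X\subseteq Y)\,(x,X)\in\Phi\}.\]
Provably in $\CZF^-$, there is a least class $I_*(\Phi)$ among the classes $Y$ with $\Gamma_\Phi(Y)\subseteq Y$ \cite{AR}. We let $I^*(\Phi)$ be the union of all sets $X$ with $X\subseteq\Gamma_\Phi(X)$. The definition $\Phi$ is \emph{local} if $\Gamma_\Phi(X)$ is a set for every set $X$. It is \emph{conclusion bounded} if some set contains $x$ whenever $(x,X)\in\Phi$. The two schemes we consider are the following.
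\begin{itemize}
\item[GID:] If $\Phi$ is local and conclusion bounded, then $I_*(\Phi)$ and $I^*(\Phi)$ are sets.
\item[TFP:] If $A$ is a set and $\Gamma:\Pow(A)\to\Pow(A)$ is a monotone class function, then there are a least set $X\subseteq A$ with $\Gamma(X)\subseteq X$, and a greatest set $X\subseteq A$ with $X\subseteq\Gamma(X)$.
\end{itemize}
As usual, the two sets in TFP are fixed points. GID implies TFP: take $\Phi=\{(x,X)\mid X\subseteq A,\ x\in\Gamma(X)\}$, for which $\Gamma_\Phi(Y)=\Gamma(Y\cap A)$ when $Y$ is a set.

\smallskip

The language $L_2$ of second order arithmetic has symbols for the primitive recursive functions. Its logical primitives are $\bot,\wedge,\to,\forall$. We write $(X)_i=\{n\mid\la i,n\ra\in X\}$ for the columns of $X$, and $X\oplus Y$ for the recursive join. For a relation $\prec$, let
\[\TI(\prec,\phi)\ \equiv\ \forall m(\forall n(n\prec m\to\phi(n))\to\phi(m))\to\forall m\,\phi(m),\]
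and let $\WF(\prec)$ be $\forall X\,\TI(\prec,n\in X)$. The scheme BI consists of the formulas $\WF(R)\to\TI(R,\phi)$, with $R$ a set variable and $\phi$ arbitrary. The theory $\CA2$ is $\CA2_0$ with induction for all formulas. For $\alpha<\eta_0$, let $<_\alpha$ be the segment below $\alpha$ of the standard notation system. Then $\TI(<\eta_0)$ consists of all the formulas $\TI(<_\alpha,\phi)$.

For sets $X,P$, consider the tree of finite sequences $s$ such that $\la X\res k,s\res k\ra\in P$ for all $k\leq\mathrm{lh}(s)$. Here $X\res k$ codes the first $k$ values of the characteristic function of $X$. Let $u(X,P)$ be the formula $\WF(\prec)$, where $t\prec s$ means that $t$ is an immediate successor of $s$ in this tree. Thus $u(X,\emptyset)$ is true and $u(X,\omega)$ is false. We shall use the following known results.
\begin{enumerate}
\item[(F1)] For each $\Pi^1_1$ formula $\psi(X)$ there is a set $P$, defined arithmetically from the other free variables of $\psi$, such that $\ACA$ proves $\psi(X)\leftrightarrow u(X,P)$ \cite[\S V.1]{Si}.
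\item[(F2)] (Kond\^o's theorem.) For each $\Pi^1_1$ formula $\psi(X)$, possibly with parameters, there is a $\Pi^1_1$ formula $\psi^*(X)$ such that $\CA1_0$ proves $\psi^*(X)\to\psi(X)$ and $\exists X\psi(X)\to\exists!X\psi^*(X)$ \cite[\S VI.2]{Si}.
\item[(F3)] $\CA2_0$ is finitely axiomatizable, and proves $\Sigma^1_2$-choice \cite[\S VII.6]{Si}.
\item[(F4)] For each sentence $\sigma$, $\ACA+\BI$ proves that if $\sigma$ holds, then it holds in a countable coded $\omega$-model \cite[\S VIII.5]{Si}.
\item[(F5)] For each $\alpha<\eta_0$, $\CZF^-$ proves induction along $<_\alpha$ for all formulas. Indeed, the intuitionistic theory of one accessibility inductive definition proves that $\alpha$ is accessible \cite{BFPS}, and it is interpreted by the classes $I_*(\Phi)$.
\item[(F6)] Every $\Pi^1_1$ theorem of KP, classical Kripke--Platek set theory with Infinity, is provable in $\ACA+\WF(<_\alpha)$ for some $\alpha<\eta_0$ \cite{Ja,Realm}.
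\end{enumerate}

\section{Stable sets}\label{stable}

In this section and the next we work in $\CZF^-+\TFP$. Fix a restricted formula $\mathbf f$, possibly with parameters, and write $\nt\phi$ for $\phi\to\mathbf f$. The reader may think of $\mathbf f$ as $\bot$. The extra generality, which is Friedman's device \cite{Fr}, is needed only for Corollary \ref{lowerbounds}.

A formula $\phi$ is \emph{stable} if $\nt\nt\phi\to\phi$. A set $X\subseteq\omega$ is stable if $n\in X$ is stable for all $n\in\omega$, and $\St$ denotes the class of stable sets. A formula $\phi$ is \emph{small} if $\{x\in\{\emptyset\}\mid\phi\}$ is a set. By Replacement, if $\phi(x)$ is small for each $x$ in a set $a$, then $\{x\in a\mid\phi(x)\}$ is a set. So small formulas are closed under the connectives and the restricted quantifiers.

For $\phi$ in $L_2$, with parameters in $\omega$ and $\St$, the translation $\phi^N$ is obtained by replacing $\bot$ with $\mathbf f$ and $s=t$ with $\nt\nt(s=t)$, and letting the quantifiers range over $\omega$ and $\St$. Every $\phi^N$ is stable. The translation preserves classical consequence, and takes the axioms of arithmetic, induction included, to theorems.

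In this section we also allow set terms formed with class functions that take numbers and stable sets to stable sets. Such functions automatically respect extensional equality. A formula is \emph{elementary} if it is generated from atomic formulas by connectives, number quantifiers, and the passage from a formula $n\prec m$ to $\WF(\prec)$.

\begin{lem}\label{elementary}
\begin{enumerate}
\item If $\Gamma:\St\to\St$ is monotone, there is a least $X\in\St$ with $\Gamma(X)\subseteq X$.
\item If $\phi$ is elementary, then $\phi^N$ is small. Hence $\{n\in\omega\mid\phi(n)^N\}$ is a stable set, given by a class function of the parameters.
\end{enumerate}
\end{lem}

\begin{proof}
1. The operator $X\mapsto\Gamma(\{n\in\omega\mid\nt\nt\, n\in X\})$ on $\Pow(\omega)$ is monotone, extends $\Gamma$, and has stable values. Its least closed set is a fixed point, and is therefore stable.

2. Only $\WF(\prec)$ requires attention. Let $W(\prec)$ be the least stable set closed under $X\mapsto\{m\mid\forall n((n\prec m)^N\to n\in X)\}$. Then $\WF(\prec)^N$ is equivalent to $W(\prec)=\omega$.
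\end{proof}

We may thus reason classically about $(\omega,\St)$, using elementary comprehension, provided the conclusions are read through $N$. Sets defined in the course of such an argument by elementary formulas, or as least fixed points, exist outright and not merely under $\nt\nt$.

The next theorem is the heart of the lower bounds. Think of the columns of $A$ as attempts to satisfy the formulas $\psi(m,\cdot)$, and of $V$ as an operation that tries to do better than $A$ at some $m$. No monotonicity is assumed of $V$. The proof combines Zermelo's tower argument with two ideas from classical definability theory: the simulation of non-monotone by monotone induction \cite{HK}, and stage comparison \cite{Mos}. Compare also \cite{R98}.

\begin{thm}[$\CZF^-+\TFP$]\label{exhaust}
Let $\psi(m,X)$ be elementary, and let $V:\St\to\St$ be a class function. There is $A\in\St$ such that
\[\big(\forall m\,(\psi(m,V(A))\to\psi(m,(A)_m))\big)^N.\]
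\end{thm}

\begin{proof}
We argue classically, in the sense just explained. Let $\nu(A)$ be the least $m$ such that $\psi(m,V(A))\wedge\neg\psi(m,(A)_m)$, and let $\nu(A)=\infty$ if there is none. We need an $A$ with $\nu(A)=\infty$. Write $A|E=\{\la m,n\ra\in A\mid m\in E\}$.

A \emph{tower} is a triple $(D,\prec,A)$, where $\prec$ is a strict well-ordering of $D\subseteq\omega$, $A=A|D$, and for each $m\in D$,
\[\nu(B)=m\quad\text{and}\quad (A)_m=V(B),\qquad\text{where } B=A|\{k\mid k\prec m\}.\]
We call $\nu(A)$ the \emph{next point} of the tower. Since $\psi(m,(A)_m)$ holds for all $m\in D$, the next point is not in $D$. If it is not $\infty$, the tower can be prolonged by placing it on top. The next point of a proper initial segment does belong to $D$.

Of any two towers, one is an initial segment of the other. Otherwise their largest common initial segment would be proper in both, and both would continue it in the same way. It follows that the union of a sequence of towers is a tower.

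We now describe towers by positive and negative information. For $X\subseteq\omega$, call $((X)_{2m},(X)_{2m+1})$ the $m$th \emph{row} of $X$. Let $R(k,Y)$ be the set whose $k$th row is $(Y,\omega\setminus Y)$ and whose other rows are empty. Put
\[D(X)=\{m\mid (X)_{2m}\cup(X)_{2m+1}=\omega\}.\]
For $m\in D(X)$ write $(X)_{2m}=E_m\oplus B_m$, and let $T(X)=\{m\in D(X)\mid E_m\subseteq D(X)\}$. Say that $X$ is \emph{sound} if:
\begin{enumerate}
\item[(i)] the two sets in each row are disjoint;
\item[(ii)] on $D(X)$, the relation $k\in E_m$ is a strict well-ordering, and implies $E_k\subseteq E_m$;
\item[(iii)] $T(X)$, with this ordering and with the columns $B_m$, is a tower.
\end{enumerate}
This is an elementary property. By (ii), $T(X)$ is an initial segment of $D(X)$, and for $m\in T(X)$ the set of predecessors of $m$ is $E_m$.

Suppose that $X\subseteq X'$ and $X'$ is sound. By (i), the rows indexed by $D(X)$ are the same in $X$ and $X'$. Hence $X$ satisfies (i) and (ii), and $T(X)$ is an initial segment of $T(X')$. So $X$ is sound too.

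For $m\in\omega\cup\{\infty\}$ define an operator $\Gamma_m$ as follows. If $X$ is not sound, $\Gamma_m(X)=\omega$. If $X$ is sound, with tower $(T(X),\prec,A)$, then
\[\Gamma_m(X)=\begin{cases}X&\text{if }\nu(A)\in\{m,\infty\},\\ X\cup R(\nu(A),\,T(X)\oplus V(A))&\text{otherwise.}\end{cases}\]
To see that $\Gamma_m$ is monotone, let $X\subseteq X'$; we may assume that $X'$ is sound. If $T(X)=T(X')$, the same row, if any, is added to both sets. If not, the least element of $T(X')\setminus T(X)$ is $\nu(A)$, and $R(\nu(A),T(X)\oplus V(A))$ is already included in $X'$.

Let $P_m$ be the least set closed under $\Gamma_m$, given by Lemma \ref{elementary}. If $P_m$ is sound, the next point $k$ of its tower is $m$ or $\infty$. For otherwise closure would give $k\in D(P_m)$ and $E_k=T(P_m)$, so that $k\in T(P_m)$.

We claim that \emph{every tower is the tower of a sound $P_m$}. Let $(D,\prec,A)$ be a tower, let $m=\nu(A)$, and put
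\[X=\bigcup_{k\in D}R(k,\{j\mid j\prec k\}\oplus(A)_k).\]
Then $X$ is sound, its tower is the given one, and $\Gamma_m(X)=X$. Therefore $P_m\subseteq X$. So $P_m$ is sound, and its tower is an initial segment of $(D,\prec,A)$ with next point $m$ or $\infty$. Neither of these lies in $D$, so the segment is not proper. This proves the claim.

The union $(D,\prec,A)$ of the towers of the sound $P_m$ is defined by an elementary formula from the function $m\mapsto P_m$. It is a tower, and by the claim it cannot be prolonged. Hence $\nu(A)=\infty$.
\end{proof}

\section{The lower bounds}\label{lower}

If $\{m\mid\exists X\psi(m,X)\}$ is not a set, then every $A$ can be improved. In classical logic this fact connects fixed point principles with separation principles; see \cite{JS} for results of this kind over KP. Under the translation $N$, however, it does not provide a class function $V$ to which Theorem \ref{exhaust} could be applied. To obtain one we use forcing of the type introduced by Coquand and Hofmann \cite{CH} and Avigad \cite{Av}.

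Let $\chi(X,p)$ be the elementary formula $\exists i\,u(X,(p)_i)$. A \emph{condition} is a stable set $p$, thought of as the assumption that $\chi(X,p)$ has no solution. The letters $b,c$ range over inhabited \emph{sets} of stable sets. Define
\[p^b\ \equiv\ \nt\nt(\exists X\in b)\,\chi(X,p)^N,\qquad |p|\ \equiv\ \exists b\;p^b,\qquad p\sqsubseteq q\ \equiv\ \forall b\,\exists c\,(p^b\to q^c).\]
The formula $p^b$ is small, stable, and monotone in $b$, while $|p|$ need not be stable. By Strong Collection and Union, for a family of conditions $p_x$ indexed by a set $a$,
\begin{equation}\label{collect}
(\forall x\in a)\,|p_x|\ \to\ \exists c\,(\forall x\in a)\,p_x^c .
\end{equation}
Let $p\sqcup q$ be obtained by interleaving the columns of $p$ and $q$. For a small formula $\delta$, let $[\delta]=\{n\in\omega\mid\nt\delta\}$, and let $\mathbf 0=[\mathbf f]$. Then
\[(p\sqcup q)^b\leftrightarrow\nt\nt(p^b\vee q^b),\qquad [\delta]^b\leftrightarrow\nt\nt\delta.\]
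So $\sqsubseteq$ is a preorder with joins $\sqcup$ and least element $\mathbf 0$. If $p\sqsubseteq q$, then $|p|$ implies $|q|$.

For formulas of $L_2$, with parameters in $\omega$ and $\St$, define:
\begin{align*}
p\Vdash\alpha\ &\equiv\ |p\sqcup[\alpha^N]|\qquad\text{for $\alpha$ atomic or $\bot$},\\
p\Vdash\phi\to\psi\ &\equiv\ \forall q\,(q\Vdash\phi\ \to\ p\sqcup q\Vdash\psi),
\end{align*}
and let $\Vdash$ commute with $\wedge$ and with the universal quantifiers over $\omega$ and $\St$. Note that $p\Vdash\bot$ iff $|p|$. A formula is \emph{forced} if $\mathbf 0$ forces it.

\begin{lem}\label{forcing}
\begin{enumerate}
\item If $p\Vdash\phi$ and $p\sqsubseteq q$, then $q\Vdash\phi$.
\item The formulas forced by $p$ are closed under classical consequence.
\item If $\delta$ is small, $|p\sqcup[\delta]|$ holds, and $\delta$ implies $p\Vdash\phi$, then $p\Vdash\phi$.
\item If $\phi$ is elementary, then $p\Vdash\phi$ iff $|p\sqcup[\phi^N]|$. In particular, $\phi$ is forced iff $\phi^N$ holds.
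\item $q\Vdash\forall X\neg\chi(X,p)$ iff $p\sqsubseteq q$.
\end{enumerate}
\end{lem}

\begin{proof}
1. By induction on $\phi$.

2. By 1, the clauses are those of a Kripke model of minimal logic. It therefore suffices to force $\neg\neg\alpha\to\alpha$ for atomic $\alpha$. By definition $[\alpha^N]\Vdash\neg\alpha$. So $p\Vdash\neg\neg\alpha$ gives $|p\sqcup[\alpha^N]|$, which is $p\Vdash\alpha$.

3. We use induction on $\phi$, for all $p$. Let $\phi$ be atomic or $\bot$. Applying (\ref{collect}) to the set $\{x\in\{\emptyset\}\mid\delta\}$, we find $c$ such that $\delta\to(p\sqcup[\phi^N])^c$. Enlarging $c$, we also have $\nt\nt(p^c\vee\delta)$. Then $(p\sqcup[\phi^N])^c$ follows by stability. For an implication, given $q$ forcing the antecedent, apply the induction hypothesis to $p\sqcup q$ and the consequent. The remaining cases are immediate.

4. Again we use induction. Atoms and conjunctions are clear. Suppose $p\Vdash\phi\to\psi$. Since $[\nt\phi^N]\Vdash\phi$, we get $|p\sqcup[\nt\phi^N]\sqcup[\psi^N]|$, that is, $|p\sqcup[\phi^N\to\psi^N]|$. Conversely, this statement and $|q\sqcup[\phi^N]|$ together give $|p\sqcup q\sqcup[\psi^N]|$.

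If $p\Vdash\forall n\,\phi(n)$, then by (\ref{collect}) there is $c$ with $\forall n\,\nt\nt(p^c\vee\phi(n)^N)$. As each $\phi(n)^N$ is stable, $\nt p^c$ implies $\forall n\,\phi(n)^N$, as required. The converse is clear.

Finally, $p\Vdash\WF(\prec)$ means that $|p\sqcup[\TI(\prec,n\in X)^N]|$ holds for all $X\in\St$. Each of the formulas in brackets follows from $\WF(\prec)^N$, and the one with $X=W(\prec)$ is equivalent to it.

5. Suppose $q\Vdash\forall X\neg\chi(X,p)$, and let $b$ be given. By 4 and (\ref{collect}), there is $c$ such that $\nt\nt(q^c\vee\nt\chi(X,p)^N)$ for all $X\in b$. Hence $p^b\to q^c$. For the converse, apply $p\sqsubseteq q$ to $b=\{X\}$.
\end{proof}

\begin{prop}\label{basic}
The axioms of $\CA1_0$, the induction scheme, and $\TI(<\eta_0)$ are forced.
\end{prop}

\begin{proof}
The quantifier-free axioms are forced by Lemma \ref{forcing}(4). If $\phi$ is elementary and $X=\{n\mid\phi(n)^N\}$, then $\forall n(n\in X\leftrightarrow\phi(n))$ is forced for the same reason. So elementary comprehension is forced.

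Let $\prec$ be the usual order of $\omega$, or one of the orders $<_\alpha$, and let $p$ force the antecedent of $\TI(\prec,\phi)$. We prove $p\Vdash\phi(m)$ by induction along $\prec$, using (F5). If $q\Vdash n\prec m$, then $|p\sqcup q\sqcup[n\prec m]|$. So the induction hypothesis and Lemma \ref{forcing}(3) give $p\sqcup q\Vdash\phi(n)$. Thus $p\Vdash\forall n(n\prec m\to\phi(n))$, whence $p\Vdash\phi(m)$.

In particular $\ACA$ is forced. By (F1), every $\Pi^1_1$ formula is equivalent in $\ACA$ to an elementary one.
\end{proof}

The purpose of the forcing is the following lemma.

\begin{lem}\label{function}
Let $\rho(A,Y)$ be an elementary formula which is equivalent in $\ACA$ to a $\Sigma^1_2$ formula. If $\forall A\exists Y\rho(A,Y)$ is forced, there is a class function $V:\St\to\St$ such that $\rho(A,V(A))^N$ for all $A\in\St$.
\end{lem}

\begin{proof}
Write $\rho(A,Y)$ as $\exists U\pi(A,Y,U)$, with $\pi$ a $\Pi^1_1$ formula. Apply (F2) and then (F1) to $\pi(A,(Z)_0,(Z)_1)$, as a formula in $Z$. Let $q_A$ be the set all of whose columns are the resulting $P$; it is defined arithmetically from $A$ and the parameters. Then $\CA1_0$ proves that $\chi(Z,q_A)$ has at most one solution, that any solution satisfies $\rho(A,(Z)_0)$, and that a solution exists if $\exists Y\rho(A,Y)$.

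Let $A\in\St$, and interpret the definition of $q_A$ through $N$. The three statements are then forced. The first two are universal closures of elementary formulas, so their translations hold. By the third, $\neg\forall Z\neg\chi(Z,q_A)$ is forced. Since $q_A\Vdash\forall Z\neg\chi(Z,q_A)$, we obtain $|q_A|$. Take $b$ with $q_A^b$, and put
\[Z^*=\{n\in\omega\mid\nt\nt(\exists Z\in b)(\chi(Z,q_A)^N\wedge n\in Z)\}.\]
Any solution in $b$ equals $Z^*$, so $\chi(Z^*,q_A)^N$ holds by stability. Thus there is exactly one stable solution, and we let $V(A)$ be its column $(Z^*)_0$.
\end{proof}

\begin{thm}[$\CZF^-+\TFP$]\label{comprehension}
Every instance of $\Pi^1_2$-comprehension is forced.
\end{thm}

\begin{proof}
It suffices to force the existence of $\{m\mid\exists Y\psi(m,Y)\}$, where $\psi$ is $\Pi^1_1$. By (F1) we may assume that $\psi$ is also elementary. Suppose $p$ forces that this set does not exist; we must prove $|p|$. Let
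\[\theta(A,Y)\ \equiv\ \exists m\,(\psi(m,Y)\wedge\neg\psi(m,(A)_m)).\]
In $\CA1_0$, if some $A$ satisfies $\forall Y\neg\theta(A,Y)$, then $\{m\mid\psi(m,(A)_m)\}$ is the set in question. Hence $p\Vdash\forall A\exists Y\theta(A,Y)$. By parts 5 and 1 of Lemma \ref{forcing}, the implication $\forall X\neg\chi(X,p)\to\forall A\exists Y\theta(A,Y)$ is forced by $\mathbf 0$. Therefore so is
\[\forall A\,\exists Y\,(\chi(Y,p)\vee\theta(A,Y)).\]
Lemma \ref{function} applies to this formula, and gives a class function $V$. By Theorem \ref{exhaust} there is $A\in\St$ with $(\neg\theta(A,V(A)))^N$. It follows that $\chi(V(A),p)^N$. So $p^b$ holds for $b=\{V(A)\}$.
\end{proof}

The difference between GID and TFP enters only now.

\begin{thm}[$\CZF^-+\GID$]\label{bar}
Every instance of $\BI$ is forced.
\end{thm}

\begin{proof}
Let $R\in\St$, and let $p$ force both $\WF(R)$ and the antecedent of $\TI(R,\phi)$. We have to show that $p\Vdash\forall m\,\phi(m)$. By parts 4 and 3 of Lemma \ref{forcing}, we may assume that $\WF(R)^N$ holds. Consider
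\[\Phi=\{(m,X)\mid m\in\omega,\ X\subseteq\omega,\ \forall n\,(nRm\to\nt\nt\,n\in X)\}.\]
This definition is local and conclusion bounded, so $I=I_*(\Phi)$ is a set. Since $I=\Gamma_\Phi(I)$, the set $I$ is stable and progressive along $R$. Hence $I=\omega$.

It remains to check that the class $C=\{m\in\omega\mid p\Vdash\phi(m)\}$ is closed under $\Gamma_\Phi$. Let $(m,X)\in\Phi$ and $X\subseteq C$. If $q\Vdash nRm$, then $|p\sqcup q\sqcup[n\in X]|$, because $nRm$ implies $\nt\nt\,n\in X$. Moreover, $n\in X$ implies $p\sqcup q\Vdash\phi(n)$. By Lemma \ref{forcing}(3), $p\sqcup q\Vdash\phi(n)$. We have shown that $p\Vdash\forall n(nRm\to\phi(n))$, and so $m\in C$.
\end{proof}

\begin{cor}\label{lowerbounds}
Every $\Pi^0_2$ theorem of $\CA2+\BI$ is provable in $\CZF^-+\GID$. Every $\Pi^0_2$ theorem of $\CA2+\TI(<\eta_0)$ is provable in $\CZF^-+\TFP$.
\end{cor}

\begin{proof}
Let the theorem be $\forall n\exists m\,t(n,m)=0$. Given $n$, take $\mathbf f$ to be the formula $(\exists m\in\omega)\,t(n,m)=0$. The elementary formula $\neg\forall m\neg\,t(n,m)=0$ is forced, so its translation holds. The translation of $\forall m\neg\,t(n,m)=0$ holds by the choice of $\mathbf f$. Hence $\mathbf f$.
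\end{proof}

\section{The upper bounds}\label{upper}

We interpret sets as well-founded trees, following Aczel \cite{A78,A86}, in a recursive version of the kind used in \cite{GR,R05}. A realizer will have two parts. The first is a number, and is computed recursively from numbers. The second is a real, that is, a subset of $\omega$, and may be obtained by a $\Sigma^1_2$ definition.

The construction is carried out in two settings at once.
\begin{enumerate}
\item[(I)] We work in $\CA2+\BI$. A \emph{name} is a nonempty well-founded tree of finite sequences of numbers.
\item[(II)] We work in KP, with a given countable coded $\omega$-model $M$ of $\CA2_0$. All reals are taken from $M$, and formulas of $L_2$ are read in $M$. A \emph{name} is a nonempty tree in $M$ which has a rank function into the ordinals.
\end{enumerate}
For a name $a$ and $s\in a$, let $a_s$ be the subtree above $s$. Put $\bar a=\{i\mid\la i\ra\in a\}$ and $a_i=a_{\la i\ra}$. If a real codes a family of names $(b_i)_{i\in I}$, then $\sup_{i\in I}b_i$ is the tree with these immediate subtrees. It is a name; in (II) this uses $\Sigma$-Replacement. Induction on names is available for all formulas, by BI in (I) and by $\in$-induction in (II).

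A partial function of numbers and reals will be called \emph{definable} if its graph is $\Sigma^1_2$. Definable functions are closed under composition. By (F3), if $F(i)$ is defined for all $i$ in a real $I$, then the family $(F(i))_{i\in I}$ exists, and is a definable function of $I$ and the parameters of $F$. Uniformizing a universal $\Sigma^1_2$ formula by (F2), we obtain a definable function $\mathrm{ev}(f,n,g)$ with the following property: every definable function of $(n,g)$ has the form $\mathrm{ev}(f,\cdot,\cdot)$, where the real $f$ codes an index for its graph together with its parameters.

Let $\Delta$ be a definable function from reals to reals. A \emph{$\Delta$-iteration} is a real $S$, with a strict prewellordering $\prec$, such that for each $x\in S$ the level of $x$ is $\Delta(S_x)\setminus S_x$, where $S_x=\{y\mid y\prec x\}$. It is \emph{complete} if $\Delta(S)\subseteq S$.

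\begin{lem}[$\CA2_0$]\label{iteration}
If $\Delta$ is total, there is a unique complete $\Delta$-iteration. It is a definable function of the parameters of $\Delta$.
\end{lem}

\begin{proof}
As with towers, of any two iterations one is an initial segment of the other. By (F3), being an iteration is a $\Sigma^1_2$ property, so the union of all iterations exists. This union is an iteration. It is complete, since otherwise one more level could be added. A complete iteration has no proper prolongation, so it is unique, and its description is $\Sigma^1_2$.
\end{proof}

A \emph{datum} is a pair $d=(d^\flat,d^\sharp)$ of a number and a real. A number $n$ is identified with $(n,\emptyset)$, and a real $a$, in particular a name, with $(0,a)$. An \emph{operation} is a partial map on data of the form
\[\vec d\ \longmapsto\ \big(r(\vec d^{\,\flat}),\ s(\vec d^{\,\flat},\vec d^{\,\sharp})\big),\]
with $r$ partial recursive and $s$ definable. Operations are closed under composition. They include componentwise pairing, the two projections $d_0,d_1$, definition by cases on $d^\flat$, and the application
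\[(e,f)\cdot(n,g)\ \simeq\ (\{e\}(n),\ \mathrm{ev}(f,n,g)).\]
By the s-m-n theorem and the choice of $\mathrm{ev}$, for each operation $F(\vec x,y)$ there is a total operation $\lambda y.F(\vec x,y)$ of $\vec x$ whose application to $y$ is $F(\vec x,y)$. The data thus form a partial combinatory algebra, and the recursion theorem holds for it.

To each restricted formula $\phi$ with names as parameters we assign a real $\|\phi\|$. For $\bot$ and the connectives we use the clauses of Kleene's number realizability. Further,
\begin{align*}
\|(\forall x\in a)\phi(x)\|&=\{e\mid\{e\}(i)\in\|\phi(a_i)\|\text{ for all }i\in\bar a\},\\
\|(\exists x\in a)\phi(x)\|&=\{\la i,n\ra\mid i\in\bar a,\ n\in\|\phi(a_i)\|\},\\
\|a\in b\|&=\|(\exists y\in b)\,a=y\|,\qquad \|a=b\|=\|a\subseteq b\wedge b\subseteq a\|.
\end{align*}
This is an arithmetical transfinite recursion, so $\|\phi(\vec a)\|$ is a definable function of $\vec a$. For arbitrary formulas we define $d\rz\phi$ as follows, regarding restricted quantifiers as abbreviations:
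\begin{align*}
d\rz\alpha\ &\equiv\ d^\flat\in\|\alpha\|\qquad\text{for $\alpha$ atomic or $\bot$},\\
d\rz\phi\wedge\psi\ &\equiv\ d_0\rz\phi\text{ and }d_1\rz\psi,\\
d\rz\phi\vee\psi\ &\equiv\ (d_0^\flat=0\text{ and }d_1\rz\phi)\text{ or }(d_0^\flat\neq0\text{ and }d_1\rz\psi),\\
d\rz\phi\to\psi\ &\equiv\ d\cdot c\rz\psi\text{ whenever }c\rz\phi,\\
d\rz\forall x\,\phi(x)\ &\equiv\ d\cdot a\rz\phi(a)\text{ for every name }a,\\
d\rz\exists x\,\phi(x)\ &\equiv\ d_0\text{ is a name and }d_1\rz\phi(d_0).
\end{align*}

\begin{prop}\label{sound}
In both settings, every theorem of $\CZF$ is realized. In setting \textup{(I)}, $\REA$ is realized too.
\end{prop}

\begin{proof}
Intuitionistic logic is sound, as for any partial combinatory algebra. Kleene's recursion theorem and induction on names give a number lying in $\|a=a\|$ for all $a$. They also give recursive functions, independent of the names, which witness symmetry, transitivity, and substitution in atomic formulas. Substitution in arbitrary formulas follows by induction on the formula.

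Using substitution, one passes by operations between realizers of $(\forall x\in a)\phi(x)$ and data $d$ with $d\cdot i\rz\phi(a_i)$ for all $i\in\bar a$. Likewise one passes between realizers of $(\exists x\in a)\phi(x)$ and pairs consisting of a number $i\in\bar a$ and a realizer of $\phi(a_i)$. These operations take the names involved as additional arguments. By induction on a restricted formula $\phi$, one then passes by operations between realizers of $\phi$ and elements of $\|\phi\|$. For $\to$ and $\forall$, this uses the fact that the numerical part of the value of an operation is recursive in the numerical parts of its arguments. We make these conversions tacitly.

Extensionality is now immediate. Pair is witnessed by the tree with immediate subtrees $a$ and $b$, and Union by $\sup_{\la i,j\ra\in a}a_{\la i,j\ra}$. Infinity is witnessed by $\check\omega=\sup_{n}\check n$, where $\check n=\sup_{i<n}\check\imath$. Restricted Separation is witnessed by $\sup_{\la i,n\ra\in I}a_i$, where $I=\|(\exists x\in a)\phi(x)\|$. For Set Induction, let $d$ realize the antecedent, and take $h$ with $h\cdot a\simeq d\cdot a\cdot(\lambda i.\,h\cdot a_i)$. By induction on names, $h\cdot a\rz\phi(a)$.

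For Strong Collection, a realizer of the antecedent gives, by an operation, a name $b_i$ and a realizer $d_i$ of $\phi(a_i,b_i)$ for each $i\in\bar a$. The name $\sup_{i\in\bar a}b_i$ is obtained definably. The map sending $i$ to the pair of $i$ and $d_i$ realizes both halves of the consequent.

For Subset Collection, given $a$ and $b$, let $E$ be the set of $e$ such that $\{e\}$ maps $\bar a$ into $\bar b$. Put $c_e=\sup_{i\in\bar a}b_{\{e\}(i)}$ and $c=\sup_{e\in E}c_e$. A realizer $d$ of $(\forall x\in a)(\exists y\in b)\phi(x,y,u)$ gives, for each $i\in\bar a$, a number $j_i\in\bar b$ and a realizer of $\phi(a_i,b_{j_i},u)$. As $j_i$ is recursive in $i$ and $d^\flat$, an index $e\in E$ for $i\mapsto j_i$ can be computed from $d^\flat$. Then $c_e$ is the required element of $c$.

For REA, let $a$ be a name, and let $(W,\prec)$ be the complete iteration of
\[\Delta(S)=\{\la s,e\ra\mid s\in a,\ \{e\}\text{ maps }\overline{a_s}\text{ into }S\}.\]
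If $n=\la s,e\ra\in W$, then $\{e\}(i)\prec n$ for $i\in\overline{a_s}$. So in setting (I) there are names $w_n$ with $w_n=\sup_{i\in\overline{a_s}}w_{\{e\}(i)}$. Let $c=\sup_{n\in W}w_n$. Its transitivity is clearly realized. By the recursion theorem there is a recursive $h$ with $h(s)=\la s,e_s\ra$ and $\{e_s\}(i)=h(s^\frown i)$. By induction, $h(s)\in W$ and $w_{h(s)}=a_s$ for all $s\in a$. Thus $a\in c$ and $a\subseteq c$ are realized. Finally, from $n=\la s,e\ra\in W$ and an element of $\|(\forall x\in w_n)(\exists y\in c)\la x,y\ra\in R\|$, we compute an index $e'$ for the map $\overline{a_s}\to W$ that selects the witnesses. Then $\la s,e'\ra\in W$, and $v=w_{\la s,e'\ra}$ is as regularity requires.
\end{proof}

Since all names have the same numerical part, we have the following uniformity.

\begin{lem}\label{uniform}
Suppose $\CZF$ proves $\phi_1(\vec x)\wedge\dots\wedge\phi_k(\vec x)\to\psi(\vec x)$, with $\psi$ restricted. There is a partial recursive $r$ such that, for all names $\vec a$, if $d_j\rz\phi_j(\vec a)$ for each $j$, then $r(d_1^\flat,\dots,d_k^\flat)\in\|\psi(\vec a)\|$. For restricted $\phi_j$, one may instead supply an element of $\|\phi_j(\vec a)\|$.
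\end{lem}

\begin{proof}
By Proposition \ref{sound} and the conversions in its proof, an element of $\|\psi(\vec a)\|$ is obtained by an operation from $\vec a$ and the $d_j$. Take the numerical part of this operation.
\end{proof}

\begin{thm}\label{realizeGID}
In both settings, every instance of $\TFP$ is realized. In setting \textup{(I)}, every instance of $\GID$ is realized.
\end{thm}

\begin{proof}
Let $A$ be a name, and let $g$ realize that a given formula $\gamma(X,Y)$ defines a monotone operator $\Gamma$ on $\Pow(A)$. Everything below is obtained by operations from $g$, $A$ and the parameters of $\gamma$. For a real $S$, let
\[A[S]=\sup\nolimits_{\la i,n\ra\in S,\ i\in\bar A}A_i.\]
One fixed number lies in $\|A[S]\subseteq A\|$ for all $S$. Another lies in $\|A[S]\subseteq A[S']\|$ whenever $S\subseteq S'$. From $g$ we thus get a name $G(S)$ and a realizer of $\gamma(A[S],G(S))$. The function $G$ is total and definable, and the numerical part of this realizer does not depend on $S$. We may therefore use all these facts as hypotheses in Lemma \ref{uniform}, and the resulting numbers will not depend on $S$ or $S'$.

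\smallskip
\emph{The least fixed point.} Let $(S,\prec)$ be the complete iteration of
\[\Delta(T)=\{\la i,n\ra\mid i\in\bar A,\ n\in\|A_i\in G(T)\|\},\]
and let $P=A[S]$. Lemma \ref{uniform} gives an element of $\|G(S)\subseteq A\|$. Using it, from $j\in\overline{G(S)}$ we compute $i\in\bar A$ and $r\in\|G(S)_j=A_i\|$, and then $n\in\|A_i\in G(S)\|$. Now $\la i,n\ra\in\Delta(S)\subseteq S$, so $\la\la i,n\ra,r\ra\in\|G(S)_j\in P\|$. Hence $\Gamma(P)\subseteq P$ is realized.

Let $C$ be a name, and let $c$ realize $C\subseteq A\wedge\Gamma(C)\subseteq C$. By Lemma \ref{uniform} there is a partial recursive $t$, with index computed from $g^\flat$ and $c^\flat$, such that for all $T$ and $i\in\bar A$,
\[k\in\|A[T]\subseteq C\|\ \text{ and }\ n\in\|A_i\in G(T)\|\quad\text{imply}\quad t(k,n)\in\|A_i\in C\|.\]
Choose $k$ with $\{k\}(\la i,n\ra)\simeq t(k,n)$. We claim that $\{k\}(x)\in\|A_i\in C\|$ for all $x=\la i,n\ra\in S$. If this holds below $x$, then $k\in\|A[S_x]\subseteq C\|$. Also $n\in\|A_i\in G(S_x)\|$, since $x\in\Delta(S_x)$. So it holds at $x$. The set of $x$ for which the claim holds is a real, so this induction along $\prec$ is legitimate in both settings. Thus $k\in\|P\subseteq C\|$.

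\smallskip
\emph{The greatest fixed point.} For each $k\in\omega$, let $(S^k,\prec^k)$ be the complete iteration of
\[\Delta_k(T)=\omega\setminus\{x\mid x=\la i,n\ra,\ i\in\bar A,\ \{k\}(x)\in\|A_i\in G(\omega\setminus T)\|\}.\]
Put $T^k=\omega\setminus S^k$ and $B=\sup_k A[T^k]$. Completeness gives $k\in\|A[T^k]\subseteq G(T^k)\|$. So it is realized that every $X\in B$ satisfies $X\subseteq\Gamma(X)$.

Conversely, let $X$ be a name, and let $c$ realize $X\subseteq A\wedge X\subseteq\Gamma(X)$. Put $T=\{\la i,n\ra\mid i\in\bar A,\ n\in\|A_i\in X\|\}$. An element of $\|A[T]=X\|$ can be computed from $c^\flat$. By Lemma \ref{uniform}, we can compute from $g^\flat$ and $c^\flat$ a single $k$ such that
\[k\in\|A[T]\subseteq G(T')\|\qquad\text{for every real }T'\supseteq T.\]
Then $T\subseteq T^k$. For otherwise let $x$ be $\prec^k$-minimal in $T\cap S^k$. We have $T\subseteq\omega\setminus S^k_x$, hence $x\notin\Delta_k(S^k_x)$, which is impossible. So it is realized that $X$ is included in a member of $B$, and $\bigcup B$ is the greatest set required by TFP.

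\smallskip
\emph{Leastness among classes.} In setting (I), let $C$ be any class, and let $c$ realize that $\Gamma(X)\subseteq C$ for all sets $X\subseteq A\cap C$. Return to the iteration $(S,\prec)$ that defines $P$. By the recursion theorem for data, there is an $h$ which acts on $x=\la i,n\ra\in S$ as follows. It forms the names $A[S_x]$ and $G(S_x)$, which are definable functions of $x$. It passes $h$ itself to $c$, as a realizer of $A[S_x]\subseteq C$, to obtain a realizer of $G(S_x)\subseteq C$. It then uses $n\in\|A_i\in G(S_x)\|$ to obtain a realizer of $A_i\in C$. If $h$ is correct below $x$, it is correct at $x$. By BI along $\prec$, $h$ realizes $P\subseteq C$.

Now let $\Phi$ be local, with conclusions in $A$. Apply the above to the restriction $\Gamma$ of $\Gamma_\Phi$ to $\Pow(A)$, and to $C=I_*(\Phi)$. From the statements just realized, CZF proves $I_*(\Phi)=P$ and $I^*(\Phi)=\bigcup B$.
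\end{proof}

We can now state the main result.

\begin{thm}\label{main}
\begin{enumerate}
\item The theories $\CZF^-+\GID$, $\CZF+\GID$, $\CZF+\REA+\GID$ and $\CA2+\BI$ prove the same $\Pi^0_2$ sentences.
\item The theories $\CZF^-+\TFP$, $\CZF+\TFP$ and $\CA2+\TI(<\eta_0)$ prove the same $\Pi^0_2$ sentences.
\end{enumerate}
\end{thm}

\begin{proof}
In view of Corollary \ref{lowerbounds}, only the upper bounds remain. The restricted formula characterizing $\omega$ is realized for $\check\omega$. The recursion equations of a primitive recursive function are realized for the obvious name of its graph, indexed by the arguments. Moreover, $\check n=\check m$ is realized only if $n=m$. It follows that a realized $\Pi^0_2$ sentence is true. Setting (I) now gives part 1.

For part 2, let $\pi$ be a $\Pi^0_2$ theorem of $\CZF+\TFP$. Let $\sigma$ be a sentence axiomatizing $\CA2_0$. Let $\sigma^H$ be the arithmetical formula obtained by restricting its set quantifiers to the columns of $H$. By setting (II), KP proves $\forall H(\sigma^H\to\pi)$. By (F6), so does $\ACA+\WF(<_\alpha)$, for some $\alpha<\eta_0$.

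Let $\mathfrak M$ be any countable model of $\CA2+\TI(<\eta_0)$. Force over $\mathfrak M$ with its coded finite sequences of sets, ordered by extension. This yields a generic $H$ whose columns are exactly the sets of $\mathfrak M$. For each formula $\phi$ arithmetical in $H$, the weak forcing relation is definable in $\mathfrak M$. Hence, if a condition forces $\phi$ to be progressive along $<$ or $<_\alpha$, induction in $\mathfrak M$ shows that it forces every instance of $\phi$. The sets arithmetical in $H$ therefore form a model of $\ACA+\WF(<_\alpha)+\sigma^H$, with the same numbers as $\mathfrak M$. So $\pi$ holds in $\mathfrak M$.
\end{proof}

\begin{cor}
$\CZF+\GID$ proves a $\Pi^0_1$ sentence that $\CZF+\TFP$ does not prove. In particular, $\TFP$ does not imply $\GID$ over $\CZF$.
\end{cor}

\begin{proof}
By (F3) and (F4), $\CA2+\BI$ proves that $\CA2_0$ has a countable coded $\omega$-model. It also proves that $\eta_0$ is well-ordered, so that this model satisfies $\CA2+\TI(<\eta_0)$. By Theorem \ref{main} and G\"odel's theorem, the consistency statement of the latter theory is as required.
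\end{proof}

\section{Concluding remarks}

The lower bounds use only least fixed points of operators on $\Pow(\omega)$. Greatest fixed points, operators on other sets, and Subset Collection therefore add no strength. Moreover, the whole difference in strength between the two principles comes from the definition $\Phi$ in Theorem \ref{bar}. This is ordinary accessibility, with a double negation inserted in its premisses.

One natural theory is not covered by Theorem \ref{main}, namely $\CZF+\REA+\TFP$. It is contained in $\CZF+\REA+\GID$. By the proofs of Proposition \ref{basic} and Theorem \ref{comprehension}, it interprets $\CA2$ with transfinite induction along every primitive recursive order for which $\CZF+\REA$ proves the induction scheme. I have not determined whether it reaches $\CA2+\BI$.

\end{document}
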